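\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title[CscK metrics on cyclic covers]{Constant scalar curvature metrics on cyclic covers of toric manifolds}
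\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition, in terms of the moment polytope, for a K\"ahler class on a toric manifold to contain a constant scalar curvature metric after pullback to a cyclic cover of Fermat type. We deduce that, in dimension at least three, every family of cyclic covers of a product of projective spaces with ample branch divisor has a member with such a metric in every K\"ahler class, and that no other toric manifold has this property.
\end{abstract}

\maketitle

\section{Introduction}

A problem going back to Calabi asks which K\"ahler classes on a compact complex manifold contain a \emph{constant scalar curvature K\"ahler} (cscK) metric. By work of Chen and Cheng \cite{CC} and of Berman, Darvas and Lu \cite{BDL20}, these are the classes whose K-energy is coercive modulo automorphisms.

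This condition becomes concrete when the automorphism group is large. For toric manifolds it is an inequality for convex functions on the moment polytope \cite{Don02,ZZ,His,CC}, and there is a similar description for spherical manifolds \cite{Del}. Without continuous symmetries, most existence results apply only to part of the K\"ahler cone: to classes near a K\"ahler--Einstein class, to classes near a nef canonical class \cite{JSS}, to fibrations with small fibers \cite{Fine}, or to blow-ups with small exceptional divisors \cite{AP}. For branched covers, Arezzo, Della Vedova and Shi \cite{ADS} give sufficient conditions in terms of the positivity of the branch divisor; see also \cite{AHZ,DP}. We consider the following problem, with no assumption on the degree, on the size of the ample branch class, or on the Kodaira dimension.

\begin{problem}
Fix a family of smooth cyclic covers of a projective toric manifold. Which K\"ahler classes of the base pull back to cscK classes on some member?
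\end{problem}

Let $X$ be a projective toric manifold of dimension $n$, let $H$ be an ample line bundle, and let $m\ge2$. A \emph{cover of type $(m,H)$} is a cyclic cover $\pi\colon Y\to X$ of degree $m$ branched along a smooth divisor $B\in|mH|$. Every type contains \emph{Fermat covers}, which are given over the torus by
\[
w^m=f(z_1^m,\dots,z_n^m)
\]
for a nondegenerate section $f$ of $H$ (Definition \ref{def:fermat}). If $n\ge3$, every K\"ahler class on $Y$ is pulled back from $X$.

Let $\alpha$ be a K\"ahler class on $X$ with moment polytope $P\subset\bR^n$, and let $Q$ be the polytope of $(m-1)H$. Write $h_Q(y)=\max_{q\in Q}\langle q,y\rangle$. Let $\nu$ be the primitive outward normal of $\partial P$, and let $d\sigma$ be the lattice measure on $\partial P$. For a convex function $u$ on $P$, put
\begin{equation}\label{eq:F}
\cF(u)=\int_P h_Q(\nabla u)\,dx+\int_{\partial P}\bigl(1-h_Q(\nu)\bigr)u\,d\sigma-a\int_Pu\,dx,
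\end{equation}
where the constant $a$ is fixed by $\cF(1)=0$. For $Q=\{0\}$ this is the functional of Donaldson \cite{Don02}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\pi\colon Y\to X$ be a Fermat cover of type $(m,H)$, and let $\alpha$ be any K\"ahler class on $X$. The following are equivalent.
\begin{enumerate}
\item The class $\pi^*\alpha$ contains a cscK metric.
\item There are K\"ahler forms $\omega\in\alpha$ and $\chi\in(m-1)c_1(H)$ such that $S(\omega)-\tr_\omega\chi$ is constant.
\item There is $\epsilon>0$ such that $\cF(u)\ge\epsilon\int_P(u-\min u)\,dx$ for all convex $u\in C^\infty(P)$.
\end{enumerate}
\end{theorem}

Apart from borderline cases with vector fields, no other member of the family has more cscK classes.

\begin{theorem}\label{thm:necessary}
Let $\pi\colon Y\to X$ be any cover of type $(m,H)$, and suppose that $\pi^*\alpha$ contains a cscK metric. Then $\cF(u)\ge0$ for all convex $u\in C^\infty(P)$. If no nonzero holomorphic vector field on $X$ is tangent to the branch divisor, then the conditions of Theorem \ref{thm:main} hold.
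\end{theorem}

We do not claim that these conditions are sufficient for an arbitrary, or Zariski general, branch divisor.

Chen and Cheng \cite{CC} introduced the name \emph{Calabi dream manifold} for a manifold with a canonical metric in every K\"ahler class. We use the term in the strong sense of \cite{MG}: every K\"ahler class contains a cscK metric. Known examples include homogeneous and Calabi--Yau manifolds, K\"ahler--Einstein manifolds with $h^{1,1}=1$, canonically polarized surfaces without negative curves, some manifolds of cohomogeneity one, and products of Fano examples. By \cite{MG}, the only rational surfaces with this property are $\bP^2$ and $\bP^1\times\bP^1$. Our criterion gives many examples in higher dimension.

\begin{theorem}\label{thm:dream}
Let $X$ be a projective toric manifold of dimension $n\ge3$, and let $m\ge2$.
\begin{enumerate}
\item If $X$ is a product of projective spaces, then for every ample $H$, every Fermat cover of type $(m,H)$ is a Calabi dream manifold.
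\item Otherwise, for every ample $A$ and all $k\gg0$, no cover of type $(m,kA)$ is a Calabi dream manifold.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:fano}
For all $n\ge3$ and $2\le\rho\le n$, there is a Fano Calabi dream manifold of dimension $n$ and Picard number $\rho$ which has finite automorphism group and is not a product.
\end{corollary}

To our knowledge these are the first such Fano manifolds. We also obtain the following examples.

\begin{theorem}\label{thm:examples}
The following are Calabi dream manifolds.
\begin{enumerate}
\item Every cyclic cover of a rational homogeneous manifold $X$ of dimension at least $3$ branched along a smooth divisor $B$ with $K_X+B$ ample.
\item The hypersurface $\sum a_{ij}x_i^dy_j^d=0$ in $\bP^r\times\bP^r$, for $r,d\ge2$ and general $(a_{ij})$.
\item Some member of each of the Mori--Mukai families 2.2, 2.6, 2.8, 2.18 and 3.1 of Fano threefolds.
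\end{enumerate}
\end{theorem}

The existence proof passes to a finite quotient and interpolates between two boundary divisors. For K\"ahler--Einstein metrics these techniques appear in \cite{AGP,LS,CDG}, and for cscK metrics in \cite{ADS,AHZ,DP}. Applied to $\pi$ itself, interpolation requires a very positive branch divisor. We apply it instead to the composite of $\pi$ with the $m$-th power map of $X$. The base of this larger cover is again $X$, and the twisting class that appears is exactly $(m-1)c_1(H)$. This is why the sufficient condition agrees with the necessary one.

\section{Properties of cyclic covers of toric manifolds}

Let $D$ be the reduced toric boundary of $X$, so that $K_X+D\sim0$. The map $z\mapsto z^m$ of the torus extends to a finite morphism $[m]\colon X\to X$. It is the quotient by the $m$-torsion subgroup $T[m]$, it has ramification index $m$ along each component of $D$, and $[m]^*$ is multiplication by $m$ on $H^2(X,\mathbb Z)$.

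\begin{definition}\label{def:fermat}
A cover of type $(m,H)$ is a \textbf{Fermat cover} if its branch divisor is $B=[m]^*B'$, where $B'\in|H|$ is smooth and $D+B'$ is a reduced simple normal crossing (snc) divisor.
\end{definition}

By Bertini's theorem, a general $B'\in|H|$ is allowed. Since $B'$ is transverse to every torus orbit, $[m]^*B'$ is smooth.

\begin{lemma}\label{lem:kummer}
Let $\pi\colon Y\to X$ be a Fermat cover, and put $\Gamma=D+B'$. Then $p=[m]\circ\pi$ is a Galois cover with branch locus $\Gamma$ and ramification index $m$ along each component. We have $K_X+\Gamma\sim H$ and $p^*\alpha=m\pi^*\alpha$. No nonzero holomorphic vector field on $Y$ is invariant under the Galois group of $p$.
\end{lemma}

\begin{proof}
Let $f$ be the equation of $B'$ on the torus. The function field extension defined by $p$ is obtained by adjoining $m$-th roots of $z_1,\dots,z_n$ and $f$, so it is Galois. The ramification and the two formulas follow from the description of $[m]$. An invariant vector field descends to a vector field on $X$ tangent to $\Gamma$, which vanishes because $\Gamma$ is snc and $K_X+\Gamma$ is ample.
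\end{proof}

\begin{lemma}\label{lem:lefschetz}
Let $\pi\colon Y\to X$ be a cyclic cover of a projective manifold of dimension $n\ge3$, branched along a smooth ample divisor $B$. Then every K\"ahler class on $Y$ is the pullback of a K\"ahler class on $X$.
\end{lemma}

\begin{proof}
The nontrivial eigenspaces of the deck group in $H^2(Y,\bC)$ are the groups $H^2_c(X\setminus B,\mathbb L)$ for certain local systems $\mathbb L$. They vanish because $X\setminus B$ is smooth and affine of dimension greater than $2$. So $\pi^*$ is an isomorphism on $H^2$. As $\pi$ is finite, a class is K\"ahler if and only if its pullback is.
\end{proof}

\begin{lemma}\label{lem:fields}
Let $X$ be a product of at least two projective spaces. A general Fermat cover of type $(m,H)$ has no nonzero holomorphic vector field.
\end{lemma}

\begin{proof}
We have $H^0(Y,T_Y)\subset\bigoplus_{i=0}^{m-1}H^0(X,T_X\otimes H^{-i})$, and the summands with $i>0$ vanish by the K\"unneth formula. So every vector field on $Y$ descends to a vector field $\xi$ on $X$ tangent to $B$. We may assume that $\xi$ is an eigenvector of $T[m]$, and its character is nontrivial by Lemma \ref{lem:kummer}. Then $\xi=b\,x_i\partial_j+c\,x_j\partial_i$, where $x_i,x_j$ are two homogeneous coordinates of one factor and $c=0$ unless $m=2$.

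The equation $f(x^m)$ of $B$ is $T[m]$-invariant, so $\xi$ annihilates it. This means that $b\,\partial_jf+c\,\partial_if=0$. Because there is a second factor, $\partial_if$ and $\partial_jf$ are linearly independent for general $f$. Hence $\xi=0$.
\end{proof}

\section{Some results on the K-energy}

In this section $X$ is any compact K\"ahler manifold of dimension $n$. Fix a K\"ahler form $\omega_0$ with class $\alpha$, put $V=\alpha^n$, and fix a smooth volume form $\Omega$ of mass one. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that Ricci forms represent $c_1(X)$, and $S(\omega)=\tr_\omega\Ric\omega$.

\subsection{Energy functionals}
Let $\omega=\omega_0+dd^c\varphi$ be a positive current with $\varphi$ bounded, and let $\theta$ be a smooth closed real $(1,1)$-form. Put $\MA(\omega)=V^{-1}\omega^n$ and $\bar\theta=nV^{-1}[\theta]\cdot\alpha^{n-1}$, and define
\begin{gather*}
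E(\varphi)=\frac1{(n+1)V}\sum_{j=0}^n\int_X\varphi\,\omega^j\wedge\omega_0^{n-j},\qquad N(\omega)=\sup\varphi-E(\varphi),\\
J_\theta(\omega)=\frac1V\sum_{j=0}^{n-1}\int_X\varphi\,\theta\wedge\omega^j\wedge\omega_0^{n-1-j}-\bar\theta E(\varphi),\qquad
\Ent(\omega)=\int_X\log\frac{\MA(\omega)}{\Omega}\,\MA(\omega).
\end{gather*}
Let $\cP(\alpha)$ be the set of such currents with finite entropy. Below, $C$ and $O(1)$ denote quantities bounded independently of $\omega$. We use the following standard facts.

\begin{itemize}
\item The variation of $J_\theta$ at a K\"ahler form is $\int_X\dot\varphi\,(\tr_\omega\theta-\bar\theta)\MA(\omega)$.
\item The functional $J_\theta$ is linear in $\theta$, and $J_{dd^cg}=\int_X g\,(\MA(\omega)-\MA(\omega_0))$. Replacing $\omega_0$ by another smooth semipositive form in $\alpha$ changes $J_\theta$ by a constant and $N$ by $O(1)$. Up to $O(1)$, we may therefore write $J_L$ for a divisor class $L$.
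\item We have $|J_\theta|\le CN$. The functional $J_{\omega_0}$ is Aubin's $I-J$, so $J_{\omega_0}\ge C^{-1}N-C$.
\end{itemize}

The \textbf{K-energy} is $M=\Ent+J_{-\Ric\Omega}$, and for a smooth closed form $\chi\ge0$ the \textbf{twisted K-energy} is $M_\chi=M+J_\chi$. The critical points of $M_\chi$ are the solutions of the twisted cscK equation \cite{Fine,Sto}
\begin{equation}\label{eq:twisted}
S(\omega)-\tr_\omega\chi=\text{constant}.
\end{equation}
A functional is \textbf{coercive} on a subset of $\cP(\alpha)$ if it is at least $\epsilon N-C$ there, for some $\epsilon>0$.

\subsection{Existence and coercivity}

\begin{theorem}[\cite{BB,BDL17}]\label{thm:min}
If $\chi\ge0$, a K\"ahler form solving \eqref{eq:twisted} minimizes $M_\chi$ on $\cP(\alpha)$.
\end{theorem}

\begin{theorem}[{\cite[Section 4]{CC}}]\label{thm:CC}
Let a compact group $G$ act holomorphically on $X$, preserving $\omega_0$ and $\chi\ge0$. If $M_\chi$ is coercive on the $G$-invariant K\"ahler forms in $\alpha$, then \eqref{eq:twisted} has a solution in $\alpha$.
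\end{theorem}

The theorem is stated in \cite{CC} for trivial $G$, and the same proof gives this form (see also \cite{ADS}). Indeed, coercivity is used there only to bound the critical points of $tM_\chi+(1-t)J_{\omega_0}$ for $0<t<1$. These are unique by \cite{BB}, and hence $G$-invariant.

We also need the equivariant form of the converse.

\begin{proposition}\label{prop:converse}
Let a finite group $G$ act holomorphically on $X$, preserving $\alpha$ and no nonzero holomorphic vector field. If $\alpha$ contains a cscK metric, then $M$ is coercive on the $G$-invariant elements of $\cP(\alpha)$.
\end{proposition}

\begin{proof}
By \cite{BB} and \cite[Theorem 1.4]{BDL20}, the minimizers of $M$ on the finite energy space $\mathcal E^1$ are the smooth cscK metrics, and they form one orbit of $\Aut^0(X)$. By the Matsushima--Lichnerowicz theorem, this orbit is a simply connected symmetric space of nonpositive curvature, whose tangent vectors are holomorphic gradient vector fields. The group $G$ acts on it by isometries, so it has a fixed point. The fixed point is unique, since a geodesic between two of them would give an invariant vector field. Take it as $\omega_0$.

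We now argue as in \cite[Theorem 3.4]{DR}. Normalize potentials by $E=0$, so that $N$ is comparable, up to $O(1)$, to the distance $d_1$ from $\omega_0$. If coercivity fails, there are invariant $\omega_j$ with $d_j=d_1(\omega_0,\omega_j)\to\infty$ and $(M(\omega_j)-M(\omega_0))/d_j\to0$. Let $\omega_j'$ be the point at distance one from $\omega_0$ on the finite energy geodesic to $\omega_j$. It is invariant, and $M(\omega_j')\to M(\omega_0)$ by convexity. Bounded subsets of sublevel sets of $M$ are relatively compact, and $M$ is lower semicontinuous \cite{BDL17}. So a subsequence converges to an invariant minimizer at distance one from $\omega_0$, a contradiction.
\end{proof}

\section{CscK metrics on branched covers}

Let $\Delta=\sum c_i\Delta_i$ be a real divisor on $X$. Let $s_i$ be the defining section of $\Delta_i$, measured in a smooth Hermitian metric with $|s_i|\le1$. For $\omega\in\cP(\alpha)$, set
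\[
\Ent_\Delta(\omega)=\Ent(\omega)+\sum c_i\int_X\log|s_i|^2\,\MA(\omega).
\]
This is the entropy of $\MA(\omega)$ relative to $\Omega_\Delta=\prod|s_i|^{-2c_i}\,\Omega$. It is finite, and it is affine in $\Delta$.

\begin{lemma}\label{lem:pullback}
Let $p\colon Y\to X$ be a finite Galois cover of compact K\"ahler manifolds, with ramification index $e_i$ along the components $\Delta_i$ of an snc branch locus. Put $\Delta=\sum(1-1/e_i)\Delta_i$. For $\omega\in\cP(\alpha)$ we have $p^*\omega\in\cP(p^*\alpha)$ and
\[
M_Y(p^*\omega)=\Ent_\Delta(\omega)+J_{K_X+\Delta}(\omega)+O(1),\qquad N_Y(p^*\omega)=N(\omega)+O(1).
\]
Every Galois invariant K\"ahler form in $p^*\alpha$ is $p^*\omega$ for some $\omega\in\cP(\alpha)$.
\end{lemma}

\begin{proof}
The Jacobian of $p$ has divisor $p^*\Delta$. Hence $K_Y=p^*(K_X+\Delta)$, and $p^*\Omega_\Delta$ is a continuous positive volume form. Since $\MA(p^*\omega)=p^*\MA(\omega)/\deg p$, the entropy of $p^*\omega$ is $\Ent_\Delta(\omega)+O(1)$. With $p^*\omega_0$ as reference form, $J_{p^*\theta}(p^*\omega)=J_\theta(\omega)$ and $N_Y(p^*\omega)=N(\omega)$. This gives both formulas.

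The potential of an invariant K\"ahler form descends to a continuous $\omega_0$-plurisubharmonic function. Its Monge--Amp\`ere measure is bounded by a multiple of $\Omega_\Delta$, whose density is in $L^{1+\eta}$ for some $\eta>0$. So it has finite entropy.
\end{proof}

The next statement is a twisted version of the interpolation arguments in \cite{LS,ADS}.

\begin{proposition}\label{prop:cover}
Let $p\colon Y\to X$ be a finite Galois cover of projective manifolds, whose branch locus is an snc divisor $\Gamma$ with ramification index $m$ along every component. Suppose that \eqref{eq:twisted} has a solution in $\alpha$ for some K\"ahler form
\[
\chi\in(m-1)\,c_1(K_X+\Gamma).
\]
Then $p^*\alpha$ contains a cscK metric.
\end{proposition}

\begin{proof}
Take the solution as $\omega_0$. For small $\epsilon>0$ the form $\chi-\epsilon\omega_0$ is positive, and $\omega_0$ solves \eqref{eq:twisted} for this form too. Theorem \ref{thm:min} gives $M_\chi\ge\epsilon J_{\omega_0}-C$, so $M_\chi$ is coercive on $\cP(\alpha)$. We also have $M_\chi\ge\Ent-CN$. A convex combination of these two bounds yields $\delta>0$ such that
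\begin{equation}\label{eq:slack}
M_\chi\ge\delta\Ent+\delta N-C\qquad\text{on }\cP(\alpha).
\end{equation}
We may assume $\delta<1$.

Put $\Delta=(1-\frac1m)\Gamma$ and $t=\frac{1-\delta}m$. Then $\Delta=(1-t)c\,\Gamma$ with $c<1$. As $\Gamma$ is snc, $\Omega_{c\Gamma}$ has finite mass, so $\Ent_{c\Gamma}\ge-C$ by Jensen's inequality. Therefore
\[
\Ent_\Delta=t\Ent+(1-t)\Ent_{c\Gamma}\ge\frac{1-\delta}m\Ent-C.
\]
On the other hand, $m(K_X+\Delta)=K_X+(m-1)(K_X+\Gamma)$, and so
\[
J_{K_X+\Delta}=\frac1m\bigl(J_{K_X}+J_\chi\bigr)+O(1).
\]
Combining these with Lemma \ref{lem:pullback} and \eqref{eq:slack}, we find
\[
M_Y(p^*\omega)\ge\frac1m\bigl(M_\chi(\omega)-\delta\Ent(\omega)\bigr)-C\ge\frac\delta mN_Y(p^*\omega)-C.
\]
Thus $M_Y$ is coercive on Galois invariant K\"ahler forms, and Theorem \ref{thm:CC} applies on $Y$ with zero twisting form.
\end{proof}

\begin{corollary}\label{cor:homogeneous}
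Let $p\colon Y\to X$ be a finite Galois cover of projective manifolds, with snc branch locus $\Gamma$ and the same ramification index along every component. If $X$ is rational homogeneous and $K_X+\Gamma$ is ample, then $p^*\alpha$ contains a cscK metric for every K\"ahler class $\alpha$.
\end{corollary}

\begin{proof}
A connected compact group acts transitively on $X$. By averaging, choose $\omega$ and $\chi$ invariant. Then $S(\omega)-\tr_\omega\chi$ is an invariant function, so it is constant.
\end{proof}

\section{The polytope criterion}

We return to a toric manifold $X$ and the polytopes $P$ and $Q$. Here \emph{invariant} means invariant under the compact torus. Fix an invariant K\"ahler form $\chi\in(m-1)c_1(H)$. On the open orbit, $\chi=dd^c\psi(\log|z_1|^2,\dots,\log|z_n|^2)$ for a convex function $\psi$ with $\psi-h_Q$ bounded.

We recall the description of invariant metrics from \cite{Don02}. Write $P=\{\ell_i\ge0\}$, with $d\ell_i$ primitive, and put $u_0=\sum\ell_i\log\ell_i$. By Legendre transform, the invariant K\"ahler forms $\omega_u\in\alpha$ correspond to \emph{symplectic potentials} $u\in u_0+C^\infty(P)$, up to constants. These include $u_0+g$ for all convex $g\in C^\infty(P)$. The moment map pushes $\MA(\omega_u)$ forward to $dx/|P|$, and variations of potentials are related by $\dot\varphi=-\dot u$. We have
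\begin{gather}
|P|\,N(\omega_u)=\int_P(u-\min u)\,dx+O(1),\label{eq:N}\\
|P|\,M(\omega_u)=-\int_P\log\det D^2u\,dx+\cD(u)+O(1),\label{eq:M}
\end{gather}
where $\cD(u)=\int_{\partial P}u\,d\sigma-\bar S\int_Pu\,dx$ and $\bar S$ is the mean scalar curvature. Define
\[
\cJ_Q(u)=\int_Ph_Q(\nabla u)\,dx-\int_{\partial P}h_Q(\nu)\,u\,d\sigma+\bar\chi\int_Pu\,dx.
\]
The next lemma identifies this with $J_\chi$; compare the toric $J$-equation in \cite{CS}.

\begin{lemma}\label{lem:toric}
We have $\cF=\cD+\cJ_Q$, and for symplectic potentials $u$,
\begin{equation}\label{eq:Mchi}
|P|\,M_\chi(\omega_u)=-\int_P\log\det D^2u\,dx+\cF(u)+O(1).
\end{equation}
If moreover $u\ge0$, then $\int_{\partial P}u\,d\sigma\le\cF(u)+C\int_Pu\,dx$.
\end{lemma}

\begin{proof}
The map $q_u=\nabla\psi\circ\nabla u$ expresses the moment map of $\chi$ in terms of that of $\omega_u$. So it extends to a smooth map $P\to Q$ sending each facet to the corresponding facet, and $\langle q_u,\nu\rangle=h_Q(\nu)$ on $\partial P$. Its divergence is $\sum\psi_{ij}u_{ij}=\tr_{\omega_u}\chi$. Hence
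\begin{equation}\label{eq:parts}
\int_P\langle q_u,\nabla g\rangle\,dx=\int_{\partial P}h_Q(\nu)\,g\,d\sigma-\int_Pg\,\tr_{\omega_u}\chi\,dx
\end{equation}
for $g\in C^\infty(P)$. The same holds when $g$ is a symplectic potential, since then $g$ is continuous and $\nabla g$ is integrable. Taking $g=1$ gives $\cJ_Q(1)=0$, so $\cF=\cD+\cJ_Q$.

By \eqref{eq:parts}, the variation of
\[
\int_P\psi(\nabla u)\,dx-\int_{\partial P}h_Q(\nu)\,u\,d\sigma+\bar\chi\int_Pu\,dx
\]
is $-\int_P\dot u\,(\tr_{\omega_u}\chi-\bar\chi)\,dx$. This is also the variation of $|P|J_\chi$. Since $\psi-h_Q$ is bounded, $|P|J_\chi(\omega_u)=\cJ_Q(u)+O(1)$, and \eqref{eq:Mchi} follows from \eqref{eq:M}.

Finally, $h_Q(\nabla u)\ge\langle q_{u_0},\nabla u\rangle$ because $q_{u_0}$ takes values in $Q$. Applying \eqref{eq:parts} to $q_{u_0}$ and $g=u\ge0$ gives $\cJ_Q(u)\ge-C\int_Pu\,dx$, which is the last claim.
\end{proof}

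For $Q=\{0\}$, the following argument is that of \cite{Don02,ZZ}.

\begin{proposition}\label{prop:polytope}
The functional $M_\chi$ is coercive on invariant K\"ahler forms if and only if condition (3) of Theorem \ref{thm:main} holds. If $M_\chi$ is bounded below on them, then $\cF(g)\ge0$ for all convex $g\in C^\infty(P)$.
\end{proposition}

\begin{proof}
Suppose that $M_\chi\ge\epsilon N-C$ with $\epsilon\ge0$. Let $g\in C^\infty(P)$ be convex, and put $u_t=u_0+tg$ for $t\ge0$. Then $\det D^2u_t\ge\det D^2u_0$, and $\cF(u_t)\le\cF(u_0)+t\cF(g)$ because $h_Q$ is sublinear. By \eqref{eq:N} and \eqref{eq:Mchi},
\[
t\,\cF(g)\ge\epsilon t\int_P(g-\min g)\,dx-C.
\]
Letting $t\to\infty$ proves one implication and the last assertion.

Now assume condition (3), and let $u$ be a symplectic potential with $\min u=0$. For an interior point $x_0$, the functions $u(x_0+\lambda(x-x_0))$ with $0<\lambda<1$ are convex and smooth on $P$. As $\lambda\to1$ they converge uniformly to $u$, and their gradients converge in $L^1$. So $\cF(u)\ge\epsilon\int_Pu\,dx$. With the last claim of Lemma \ref{lem:toric}, this gives $\epsilon'>0$, independent of $u$, such that
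\[
\cF(u)\ge\epsilon'\|u\|,\qquad\text{where }\|u\|=\int_{\partial P}u\,d\sigma+\int_Pu\,dx.
\]

Let $(u_0^{ij})$ be the inverse of $D^2u_0$. For $\eta>0$, concavity of $\log\det$ gives
\[
\log\det(\eta D^2u)\le\log\det D^2u_0+\eta\sum u_0^{ij}u_{ij}-n.
\]
For the smooth function $g=u-u_0$, Donaldson's integration by parts formula \cite{Don02} reads
\[
\int_P\sum u_0^{ij}g_{ij}\,dx=\int_{\partial P}g\,d\sigma-\int_PS(\omega_{u_0})\,g\,dx.
\]
Hence $\int_P\log\det D^2u\,dx\le C\eta\|u\|+C_\eta$, with $C$ independent of $\eta$. Choose $\eta$ so that $C\eta\le\epsilon'/2$. Then \eqref{eq:Mchi} gives $|P|M_\chi(\omega_u)\ge\frac{\epsilon'}2\|u\|-C$, and coercivity follows from \eqref{eq:N}.
\end{proof}

We can now prove the two main statements.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:necessary}]
We begin with Theorem \ref{thm:main}. Condition (3) implies (2) by Proposition \ref{prop:polytope} and Theorem \ref{thm:CC}, applied to the compact torus.

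Assume (2), and let $p=[m]\circ\pi$ and $\Gamma$ be as in Lemma \ref{lem:kummer}. Since $K_X+\Gamma\sim H$, Proposition \ref{prop:cover} shows that $p^*\alpha=m\pi^*\alpha$ contains a cscK metric. Rescaling gives (1).

For the remaining implications, let $\pi$ be any cover of type $(m,H)$, with branch divisor $B$. The divisor $\Delta=(1-\frac1m)B$ is effective and has class $[\chi]$. So $\Ent_\Delta\le\Ent$, and Lemma \ref{lem:pullback}, applied this time to $\pi$, gives
\begin{equation}\label{eq:upper}
M_Y(\pi^*\omega_u)\le M_\chi(\omega_u)+C,\qquad N_Y(\pi^*\omega_u)=N(\omega_u)+O(1).
\end{equation}
Suppose that $\pi^*\alpha$ contains a cscK metric. Then $M_Y$ is bounded below by Theorem \ref{thm:min}, so $\cF\ge0$ by \eqref{eq:upper} and Proposition \ref{prop:polytope}.

If $\pi$ is a Fermat cover, let $G$ be the Galois group of $p$. If instead no nonzero vector field is tangent to $B$, let $G$ be the Galois group of $\pi$. In either case $G$ preserves no nonzero holomorphic vector field on $Y$. It does preserve every $\pi^*\omega_u$, because it acts on the target of $\pi$ through a subgroup of the compact torus. By Proposition \ref{prop:converse} and \eqref{eq:upper}, $M_\chi$ is coercive on invariant K\"ahler forms. Proposition \ref{prop:polytope} gives condition (3), which completes both proofs.
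\end{proof}

\section{CscK metrics in every K\"ahler class}

The obstruction in the next proof is the toric form of the slope obstruction of \cite{Ross,LSz}.

\begin{proof}[Proof of Theorem \ref{thm:dream}]
Part (1) follows from Lemma \ref{lem:kummer}, Corollary \ref{cor:homogeneous} and Lemma \ref{lem:lefschetz}.

For (2), the nef and pseudoeffective cones of a projective toric manifold coincide only for products of projective spaces \cite[Proposition 5.3]{FS}. So there is a nef and big class $\alpha_0$ which is not ample, and an invariant curve $Z$ with $\alpha_0\cdot Z=0$. Put $\alpha=\alpha_0+\eta\,c_1(A)$ and $\gamma=nA\cdot\alpha^{n-1}/\alpha^n$. Since $\alpha_0^n>0$, the number $\gamma$ stays bounded as $\eta\to0$. Fix $\eta>0$ so small that
\[
\gamma\,(\alpha\cdot Z)<A\cdot Z.
\]

Let $R$ be the polytope of $A$. Choose lattice coordinates and translate $P$ and $R$ so that the facets containing the edge of $Z$ lie in $\{x_i=0\}$ for $1\le i\le n-1$, with $x_i\ge0$ on both polytopes. Translating $R$ does not change $\cJ_R$, by the divergence theorem. For small $c>0$, put
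\[
u=\max(0,\ c-x_1-\dots-x_{n-1}),\qquad I=\int_{\bR_{\ge0}^{n-1}}u\,dx_1\cdots dx_{n-1}>0.
\]
Then $h_R(\nabla u)=0$, and $h_R(\nu)=0$ on the $n-1$ facets just mentioned. The support of $u$ meets only two other facets, at the ends of the edge. Their normals $\nu_\pm$ have last coordinate $\pm1$, so the integral of $u$ over each is $I$. Moreover $h_R(\nu_+)+h_R(\nu_-)=A\cdot Z$, the length of the edge in $R$. Finally, $\int_Pu\,dx=(\alpha\cdot Z+O(c))I$. Therefore
\[
\cJ_R(u)=\bigl(\gamma\,(\alpha\cdot Z)-A\cdot Z+O(c)\bigr)I<0
\]
for small $c$. The inequality persists after replacing $u$ by a smooth convex approximation.

For covers of type $(m,kA)$ we have $\cF(u)=\cD(u)+k(m-1)\cJ_R(u)$, which is negative for $k\gg0$. By Theorem \ref{thm:necessary}, the class $\pi^*\alpha$ then contains no cscK metric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fano}]
Let $X$ be an $n$-dimensional product of $\rho$ projective spaces, let $H=\cO(1,\dots,1)$, and let $Y$ be a general Fermat cover of type $(2,H)$. Then $-K_Y=\pi^*(-K_X-H)$ is ample. By Theorem \ref{thm:dream} and Lemmas \ref{lem:lefschetz} and \ref{lem:fields}, $Y$ is a Calabi dream manifold of Picard number $\rho$ with finite automorphism group.

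Suppose that $Y=Y_1\times Y_2$ nontrivially. The maps from $Y$ to the factors of $X$ correspond to the extremal rays of its nef cone, so each factors through $Y_1$ or $Y_2$. Then $\pi$ is a product of two finite maps, one of which has degree one. This contradicts the ampleness of the branch divisor.
\end{proof}

Theorem \ref{thm:dream} gives examples of every other Kodaira dimension as well. For $X=(\bP^1)^n$, $m=2$ and $H=\cO(a_1,\dots,a_n)$ with all $a_i\ge2$, the Kodaira dimension of $Y$ is the number of indices with $a_i>2$.

We finish with the remaining examples. The last of them shows that the hypothesis $k\gg0$ in Theorem \ref{thm:dream} is needed.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
For (1), apply Corollary \ref{cor:homogeneous} with $\Gamma=B$, and then Lemma \ref{lem:lefschetz}.

For (2), raising all coordinates to the $d$-th power presents the hypersurface $Y$ as a Galois cover of the flag manifold $X=\{\sum a_{ij}x_iy_j=0\}$. The branch locus $\Gamma$ is cut out by the coordinate hyperplanes, and the ramification index is $d$ along each of them. For general $(a_{ij})$, the divisor $\Gamma$ is snc and $Y$ is smooth. By adjunction, $K_X+\Gamma\sim\cO(1,1)|_X$ is ample. Every K\"ahler class on $Y$ comes from $X$ by the Lefschetz hyperplane theorem, so Corollary \ref{cor:homogeneous} applies.

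For (3), the families 2.2 and 2.18 are the double covers of $\bP^1\times\bP^2$ branched in bidegree $(2,4)$ and $(2,2)$. The family 3.1 consists of the double covers of $(\bP^1)^3$ branched in degree $(2,2,2)$. These three are covered by Theorem \ref{thm:dream}. The family 2.6 contains the hypersurfaces in (2) with $r=d=2$.

The family 2.8 consists of the covers of type $(2,H)$ of the blow-up $X$ of $\bP^3$ at a point. Here $H=2L-E$, where $L$ is the pullback of a plane and $E$ is the exceptional divisor. Up to scale, a K\"ahler class on $X$ is $\alpha=L-bE$ with $0<b<1$. We verify condition (2) of Theorem \ref{thm:main} with the Calabi ansatz.

A $U(3)$-invariant K\"ahler form $\omega\in\alpha$ has a moment coordinate $t\in[b,1]$. It is specified by a smooth function $F(t)$, positive on $(b,1)$, with
\[
F(b)=F(1)=0,\qquad F'(b)=b^2,\qquad F'(1)=-1,
\]
and its scalar curvature is $(6t-F'')/t^2$. A smooth function $q$ on $[b,1]$ with $q(b)=1$, $q(1)=2$ and $q'>0$ is the moment coordinate of an invariant K\"ahler form $\chi\in c_1(H)$, and $\tr_\omega\chi=(t^2q)'/t^2$.

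Let $g(t)=\kappa t+\lambda t^{-2}$ be the function with $g(b)=1$ and $g(1)=2$, so that $\kappa=(2-b^2)/(1-b^3)>0$. Given $q$, set
\[
F(t)=\int_b^ts^2\bigl(3-q(s)-g(s)\bigr)\,ds.
\]
Then $S(\omega)-\tr_\omega\chi=(t^2g)'/t^2=3\kappa$, and all boundary conditions hold except possibly $F(1)=0$.

The function $g$ is increasing or convex. So $g<2$ on $[b,1)$, and $\{g>1\}$ is an interval ending at $1$ on which $g$ increases. It follows that $F'$ changes sign exactly once, from positive to negative. Hence $F(1)=0$ implies $F>0$ on $(b,1)$.

It remains to choose $q$ with $F(1)=0$. If $q$ is close to $1$ in $L^1$, then $F(1)>0$ because $g<2$. If $q$ is close to $2$ in $L^1$, then $F(1)<0$, because
\[
\frac1{1-b}\int_b^1t^2g\,dt=b^2+\frac{(2-b^2)(1+2b+3b^2)}{4(1+b+b^2)}\ge b^2+\frac{(2-b^2)(1+b)}4\ge\frac{1+b+b^2}2,
\]
whereas $\frac1{1-b}\int_b^1t^2\,dt=\frac{1+b+b^2}3$. A convex combination of two such functions $q$ gives $F(1)=0$. Thus \eqref{eq:twisted} is solvable for every $b$. By Theorem \ref{thm:main} and Lemma \ref{lem:lefschetz}, the Fermat covers in the family 2.8 are Calabi dream manifolds.
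\end{proof}

\end{document}
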